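# The two maximal fragments of ZFC interpretable in Robinson arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damnjanovic proved that Robinson arithmetic Q interprets adjunctive set theory with extensionality. We show that Q interprets two much larger theories. One is Kripke–Platek set theory with Infinity and Choice, with Foundation for sets. The other is ZFC without Separation, with full Collection in place of Replacement; it includes Power Set. Among theories assembled from the usual axioms and the Lévy fragments of Separation and Collection, these are exactly the two maximal ones interpretable in Q.

## 1. Results

Interpretations are relative and parameter-free, and may interpret equality by a congruence. A single interpretation must verify all axioms of the interpreted theory.

Let B consist of Extensionality, Empty Set, Pairing and Union. Set-existence axioms, including Difference (x∖y) and Power Set, assert that exactly the set described exists. Formulations matter in weak theories, so we fix the following.

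- **Infinity:** there is an inductive set, that is, one containing ∅ and closed under x ↦ x∪{x}.
- **Foundation:** every nonempty set has an ∈-minimal member.
- **TCl:** every set has a least transitive superset.
- **Choice** (Zermelo's form): for every set of pairwise disjoint nonempty sets, some set meets each of them in exactly one point.
- **Γ-Separation:** {x∈a : φ} exists, for φ∈Γ.
- **Γ-Collection:** ∀x∈a ∃y φ → ∃b ∀x∈a ∃y∈b φ, for φ∈Γ.

Schemes allow parameters. Replacement says that the exact image of a set under a definable function is a set.

### Previous results

Adjunctive set theory with extensionality, a subtheory of B, interprets Q (Szmielew–Tarski; see [3]). Damnjanovic [4] proved the converse. Chen [1] extended this to B with Cartesian products and Δ₀-Separation.

The strongest results I know are in Chen's paper [2] of August 2026. Let T₀ be Gandy–Jensen rudimentary set theory with Foundation and TCl. By three different constructions, Chen shows that Q interprets:

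1. T₀ + Σ₁-Collection, using a model without Infinity;
2. T₀ + "ω exists", without Collection;
3. B + Difference + full Collection, using a universal set, so that Foundation fails.

The upper bounds in [2] for theories with Power Set use exponentiation.

### New results

Put

- B⁺ = B + Difference + Infinity + Foundation + TCl + Choice,
- T_sep = B⁺ + Δ₀-Separation + Σ₁-Collection,
- T_pow = B⁺ + Power Set + full Collection.

**Theorem A.** Q interprets T_sep + "every set can be well-ordered".

**Theorem B.** Q interprets T_pow together with the Reflection scheme: every set belongs to a transitive set c such that ∀x̄∈c (φ(x̄) ↔ φᶜ(x̄)).

Both theories are therefore mutually interpretable with Q. Since T_sep proves T₀ and the existence of ω, Theorem A strengthens (1) and (2) simultaneously. Theorem B strengthens (3). Together they are optimal in the following sense.

**Theorem C.** Let T be B together with any selection from:

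- Difference, Infinity, Foundation, TCl, Choice, Power Set and Replacement;
- Γ-Separation and Γ-Collection, for Γ = Δ₀, Σₙ or Πₙ with n≥1;
- ∈-induction for Σₙ formulas, n≥1.

Then Q interprets T if and only if T is a subtheory of T_sep or of T_pow. In every other case T interprets IΔ₀+exp.

## 2. Reduction to finite consistency proofs

Write EA for IΔ₀+exp. "Elementary" functions and predicates are the Kalmár elementary ones. EA has induction for elementary predicates, and recursion with an elementary bound.

We use three classical facts, due to Wilkie and Solovay [8, Ch. V, §5; 11].

- If EA proves a Π₁ sentence π, then Q interprets IΔ₀+Ω₁+π.
- Q does not interpret EA.
- In IΔ₀+Ω₁, every definable cut has a definable subcut closed under addition, multiplication and ω₁.

Let A be a finite theory in Skolem form, including the equality axioms and at least one constant. Its *Herbrand consistency* HCon(A) is the Π₁ statement that every finite set of closed instances of its axioms is propositionally satisfiable. The next lemma is known (see, for example, [6]); we include a proof.

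**Lemma 1.** If EA proves HCon(A), then Q interprets A.

*Proof.* It suffices to interpret A in IΔ₀+Ω₁+HCon(A). Read a binary string σ as a truth assignment to the atomic sentences with Gödel numbers below |σ|. Call σ

- *consistent* if it satisfies all instances with Gödel numbers below |σ|;
- *good* if, for every string τ, it has a consistent extension at least as long as τ;
- *leftmost* if it is good and, whenever σ(i)=1, the string (σ↾i)0 is not good.

The empty string is good by HCon(A), and every good string has a good one-bit extension. So every leftmost string has a leftmost one-bit extension. Leftmost strings are closed under initial segments. Any two are compatible, as one sees by considering a first difference.

Their lengths therefore form a cut. Shorten it to a cut J closed under the usual syntactic operations. Take as domain the closed terms with Gödel numbers in J, and read atomic truth from the leftmost strings. Every instance of an axiom over this domain has its Gödel number in J, so it is true. ∎

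For each of Theorems A and B, we give a finite theory that interprets all the required schemes, and prove its Herbrand consistency in EA.

## 3. Proof of Theorem A

We use a slow constructible hierarchy over (ω,<), in the tradition of Gandy [7] and Mathias [9]; such a hierarchy is also used in [2]. Collection comes from cutting the hierarchy off. This adapts the argument that proper cuts in arithmetic satisfy Σ₁-collection [10].

### 3.1 A finite theory

Use relations ∈ and ≺. Let F₁,…,F_r be the following operations, all regarded as binary:

- ∅, {x,y}, ⋃x, x∖y, x×y, dom x, ran x and x⁻¹;
- for each permutation of three coordinates, the set of permuted triples from x;
- {⟨a,b⟩∈x : a∈b} and {⟨a,b⟩∈x : a≺b}.

Each has the form Fᵢ(x,y)={z : θᵢ(z,x,y)} with θᵢ bounded. By the Gödel–Bernays theorem, Extensionality and closure under these operations imply Δ₀-Separation for ∈-formulas (see the system DB₀ in [9]).

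The theory A₁ also has a unary predicate M, constants ω, h, h′, and unary functions tc and p. Its axioms are:

**(A1)** Extensionality holds. The relation ≺ is a strict linear order extending ∈, and every nonempty set has a ≺-least member. The set ω is inductive. Each Fᵢ satisfies its definition, and tc(x) is the least transitive superset of x.

**(A2)** M is a transitive class that has ω as an element and is closed under the Fᵢ and tc.

**(A3)** h′∈h and h′∉M. If s∈h and s∉M, then M⊆s, p(s)∈h∩s, and p(s)∉M.

**Lemma 2.** In any model of A₁, the class M satisfies T_sep and "every set can be well-ordered".

*Proof.* Bounded formulas are absolute for M. So M satisfies B, Difference, Infinity and TCl, and Δ₀-Separation holds both in M and in the whole model. A ≺-least member is ∈-minimal, which gives Foundation. For x∈M, the restriction of ≺ to x belongs to M and well-orders x. Choice follows by Δ₀-Separation.

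Suppose M satisfies ∀x∈a ∃y φ, where φ is Δ₀. In the whole model form

S = {s∈h : ∀x∈a ∃y∈s φ}.

By (A3), S contains every member of h outside M, and there is such a member. Let b be the ≺-least member of S. If b∉M, then p(b)∈S and p(b)≺b, a contradiction. So b∈M, proving Δ₀-Collection. Pairing and Union then give Σ₁-Collection. ∎

It remains to prove HCon(A₁). We work in EA for the rest of this section.

### 3.2 Truth in (ℕ,<)

The following is the bounded-quantifier method of Ferrante and Rackoff [5].

**Lemma 3.** There is an elementary satisfaction predicate for (ℕ,<) that satisfies Tarski's clauses. If φ has quantifier rank q and ∃x φ(x,ā) is true, there is a witness at most max(0,ā)+2^q.

*Proof.* Define satisfaction by restricting each quantifier to the stated range. This is an elementary computation.

Write ā ∼_q b̄ if, after adjoining 0 to both tuples, any two corresponding differences are equal, or both at least 2^q, or both at most −2^q. Suppose ā ∼_{q+1} b̄. Then for every a there is b ≤ max(0,b̄)+2^q with āa ∼_q b̄b. Indeed, if a is at distance less than 2^q from a nearest old point, copy that displacement. Otherwise put b at distance 2^q above the point corresponding to a's left neighbour.

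Induction on subformulas now shows that ∼_q preserves the computed truth value of formulas of rank at most q. For a given formula and given tuples, this induction involves only elementarily bounded assignments. Taking b̄=ā shows that any witness can be replaced by one in the restricted range. This gives Tarski's quantifier clause. ∎

We may therefore reason about definable relations on (ℕ,<), and use induction on the truth of elementarily generated sentences. Every nonempty definable subset of ℕᵈ has a lexicographically least element: minimize the coordinates successively, using the bound in Lemma 3.

### 3.3 The hierarchy

Extend the list θ₁,…,θ_r by θ₀ := (z∈x) and by the three formulas

z=z,  z∈x ∨ z=y,  z∈x ∨ ∃v∈x (z∈v).

We define structures (Uₙ,∈,≺), each definable in (ℕ,<) on a set of tuples. In each, ≺ is lexicographic order, and ∈ is extensional and contained in ≺. Start with U₀=(ℕ,<,<).

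Given Uₙ, a *name* is a tuple (i,x,y), where i indexes our list and x,y∈Uₙ. It denotes {z∈Uₙ : Uₙ ⊨ θᵢ(z,x,y)}. Let Uₙ₊₁ consist of the names that are lexicographically least among those with the same denotation.

By extensionality, x ↦ (0,x,min Uₙ) maps Uₙ in order onto an initial segment of Uₙ₊₁. Identify Uₙ with this segment, and let the members of a name be the elements of its denotation. Then Uₙ₊₁ is extensional, ∈ is contained in ≺, and old elements acquire no new members.

The dimension changes from d to 2d+1. The new defining formulas use a fixed number of copies of the old ones, together with comparisons of tuples. So their size is elementary in n, and Lemma 3 justifies the induction on n.

The *level* of x is the least n with x∈Uₙ. The following hold in any U_N high enough to contain the levels mentioned.

**(a)** There is an element uₙ whose members are exactly the elements of Uₙ. Its level is n+1, since ∈ is irreflexive. The element u₀ is inductive. Repeated adjunction gives {u₀,…,uₙ}∈Uₙ₊₂.

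**(b)** If x,y∈Uₙ, then Fᵢ(x,y) exists and lies in Uₙ₊₅. Indeed, any z satisfying θᵢ(z,x,y) is an element of Uₙ, or an ordered pair or triple of such elements. Unordered pairs cost one level, so z∈Uₙ₊₄. Now use absoluteness of θᵢ.

**(c)** If x∈Uₙ, its transitive closure exists and lies in U₂ₙ. To see this, put x₀=x and xᵢ₊₁=xᵢ∪⋃xᵢ, so that xᵢ∈Uₙ₊ᵢ. Passing to a member lowers a positive level, and elements of level 0 are transitive. Hence xₙ is transitive. By induction, every transitive superset of x includes each xᵢ.

### 3.4 Herbrand consistency

Axioms (A2) and (A3) are universal. The existential quantifiers in (A1) are all bounded by variables or by ω. Skolemize them.

Take finitely many closed instances, containing m terms in all, counting subterms. Put n=10^{m+1} and N=(n+7)2^m. Evaluate the terms in U_N as follows.

- Let ω=u₀, h={u₀,…,uₙ} and h′=uₙ.
- Give the Fᵢ and tc their intended values.
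- Let p(uᵢ)=uᵢ₋₁ for i≥1, and let p be ∅ elsewhere.
- Let each Skolem function choose the ≺-least witness, or ∅ if there is none.

Constants have level at most n+2. Arguments of level at most ℓ give a value of level at most 2ℓ+5. So U_N is high enough.

Each value is defined from its arguments by a formula of size elementary in N. By Lemma 3, its coordinates exceed the largest coordinate of the arguments by at most an elementary function of N. Thus the whole evaluation exists in EA. It satisfies the given instances of (A1), and does not depend on M.

Among the m+1 disjoint intervals (b,10b], for b=1,10,…,10^m, choose one that contains the level of none of the m values. Interpret M as U_{7b}.

A term value in M has level at most b. Applying Fᵢ or tc to such values gives level at most 2b+5≤7b. Also M is transitive and contains u₀. So the instances of (A2) hold.

We have h′∉M. If a term value uᵢ∈h is outside M, then its level i+1 exceeds 10b. Hence M⊆uᵢ, and p(uᵢ) has level i>7b. So the instances of (A3) hold.

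The equality axioms hold as well. Thus EA proves HCon(A₁), and Lemmas 1 and 2 give Theorem A. ∎

## 4. Proof of Theorem B

We build a model from singletons, power sets, Boolean operations and a chain of "universes" c_q indexed by the positive rationals. Order automorphisms of the rationals will give Reflection. This use of automorphisms follows Ehrenfeucht and Mostowski; Chen [2] uses it for collection over the arithmetic PA⁻.

The main task is to decide equality of the expressions in EA, although their literal power sets would have non-elementary size. Sections 4.1–4.5 are carried out in EA.

### 4.1 Codes

Define atoms and codes simultaneously.

- An *atom* is a symbol c_q, with a positive rational *label* q, or an expression {t} or P(t), where t is a code. We call t the *child* of the atom.
- A *code over* a finite set of atoms is a Boolean combination of them, given by a truth table that is false when all the atoms are false.

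Atoms are regarded as codes. The codes s∪t, s∩t and s∖t have the obvious meanings. Write c₀=∅ for the code with no atoms.

The *depth* of c_q is 0. The depth of {t} or P(t) is one more than that of t. The depth of a code is the maximum depth of its atoms, or 0 if it has none.

The *norm* of s is the least n≥2 such that s has depth at most n, each code occurring in s has at most 2ⁿ atoms, and all labels have numerator and denominator at most n. The Gödel number of a code is bounded by an elementary function of its norm.

A code constructed from a fixed number of given codes is *small* if it is computed elementarily from them and its norm is bounded by a fixed polynomial in their norms.

### 4.2 Finite evaluations

Fix N≥1 and put W₀=∅. The *basic subsets* of Wₙ are the sets

{x} and Pₙ(x)={z∈Wₙ : z⊆x}, for x∈Wₙ.

Let Wₙ₊₁ consist of ∅ and all sets obtainable by unions and differences from at most N basic subsets of Wₙ. Then

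|Wₙ₊₁| ≤ (2|Wₙ|+1)^N · 2^{2^N},

so |Wₙ| is elementary in n and N. We represent these hereditarily finite sets as nodes of a finite extensional graph.

**Lemma 4.** Wₙ⊆Wₙ₊₁ and Wₙ∈Wₙ₊₁. If x∈Wₙ₊₂, then x∩Wₙ∈Wₙ₊₁.

*Proof.* The case n=0 is immediate. Assume the assertions up to n.

If x∈Wₙ, z∈Wₙ₊₁ and z⊆x, then z=z∩Wₙ₋₁∈Wₙ. So Pₙ₊₁(x)=Pₙ(x), and basic subsets of Wₙ remain basic in Wₙ₊₁. Hence Wₙ₊₁⊆Wₙ₊₂. Also Wₙ₊₁=Pₙ₊₁(Wₙ)∈Wₙ₊₂.

For y∈Wₙ₊₂, the set {y}∩Wₙ₊₁ is empty or basic in Wₙ₊₁. The set Pₙ₊₂(y)∩Wₙ₊₁=Pₙ₊₁(y∩Wₙ) is also basic there. Intersection with Wₙ₊₁ commutes with unions and differences, which gives the last assertion for n+1. ∎

It follows that Wₙ is transitive, has rank n, and consists of exactly the sets in the hierarchy of rank below n. Every subset of Wₙ with at most N elements lies in Wₙ₊₁.

An *evaluation* consists of N and a finite set of labels L={q₁<…<q_l}. Put n₀=0, n_{qᵢ}=iN and W=W_{(l+1)N}. Evaluate c_q as W_{n_q} and P(t) as {z∈W : z⊆t}. Evaluate singletons and Boolean combinations literally.

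Suppose a code has labels in L, depth d<N, and at most N atoms in each subcode. Then it has a value in W, of rank at most n_p+d, where p is its largest label, or 0 if it has none. Within an evaluation we identify codes with their values.

### 4.3 Types and witnesses

A *frame of depth D*≥1 is a finite set A of atoms of depth at most D such that:

- A contains the atoms of the children of its members;
- A contains the iterates Pʲ(c_p), for 1≤j≤D, whenever p is 0 or a label occurring in A.

The atoms of a code of norm n lie in a frame of depth n+1 and size 2^{O(n²)}, with no new labels.

Fix a frame A and put a=|A|, so a≥D. An evaluation is *large* for A if L contains the labels of A and N≥2a+4. Work in such an evaluation.

The *marks* are the numbers n_p, where p is 0 or a label of A. For e≤D, an *e-gap* is an interval [n_p+e,n′), where n′ is the next mark, or (l+1)N if there is none.

Let A_e be the set of atoms in A of depth at most e. An *e-type* is a truth assignment to A_e. We identify it with the set of z∈W whose memberships in these atoms agree with the assignment. Every code over A_e is a union of e-types.

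Since Pʲ(c_p)=W_{n_p+j}, a realized e-type either specifies one rank in some [n_p,n_p+e), or confines the rank to one e-gap. In the second case we call it *long*. This information can be read off the truth assignment. In particular, the all-false type is long.

**Lemma 5.**

(a) A realized long e-type has elements of every rank in its gap.

(b) If s is a code over A_e, its rank lies in [n_p,n_p+e] for some mark n_p. If s is nonempty, the least rank of a member of s also lies in such an interval.

*Proof.* For each e, (a) implies (b). If s has a member with rank in an e-gap, it has members of every rank in that gap. So if the least rank of a member lies in a gap, it is the left endpoint. If the greatest rank of a member lies in a gap, the rank of s is the next mark; the last gap is excluded because s∈W. Ranks outside the gaps lie in the intervals [n_p,n_p+e).

We prove (a) by induction. For e=0, use the set W_m to obtain rank m.

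Suppose the rank of z and the number m both lie in [n_p+e+1,n′). Put J=[n_p+e,n′). Choose a member of z of greatest rank; that rank lies in J. For each P(t)∈A_{e+1} with z⊈t, also choose a member of z∖t.

Replace each chosen member whose rank lies in J by an element of the same e-type and of rank m−1. The other chosen members have rank below n_p+e; keep them. The resulting set z′ has at most a+1 members and has rank m, so z′∈W.

Children of atoms in A_{e+1} are unions of e-types, so z and z′ belong to the same atoms P(t). By their ranks they belong to the same atoms c_q. By (b) for e, neither belongs to a singleton atom of A_{e+1}. So they have the same (e+1)-type. ∎

Applying (b) to a frame for any given code, we obtain:

**(†)** In a sufficiently large evaluation, a given code does not have rank n_q−1 for any q∈L.

Fix e<D. The *tests* are the children of atoms in A_{e+1}, together with the atoms c_q∈A. There are at most a tests, and each is a code over A_e. For z∈W, say that:

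- z is *named* if it is the value of a test;
- z *splits* an e-type if it contains some but not all of its elements;
- z is a *limit* if its rank is a positive mark n_q, that is, if z⊆c_q and z has a member of rank n_q−1.

A set that splits an e-type is unnamed. An unnamed set belongs to no singleton atom of A_{e+1}. Moreover, z∈c_q if and only if z⊆c_q and z does not have rank n_q. Consequently:

**(∗)** The (e+1)-type of an unnamed set is determined, independently of the evaluation, by which tests include it and whether it is a limit.

**Lemma 6.** For each e≤D and each e-type τ, one can compute elementarily a list of at most two codes with the following property in every large evaluation. The listed codes denote distinct elements of τ, and if fewer than two are listed, they exhaust τ.

The listed codes use only labels of A. They have depth at most e+1 and at most a+1 atoms in each subcode. Their ranks lie in intervals [n_p,n_p+e+1].

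*Proof.* The realized 0-types correspond to the intervals [n_p,n′). For such a type list c_p and {c_p}. For the other 0-types list nothing.

Assume the lemma for e. Then the collection of realized e-types is independent of the large evaluation. Hence so are inclusion and equality between codes over A_e. By Lemma 5, such a code has rank n_q exactly when it is included in c_q and includes a realized long type whose gap ends at n_q. Therefore its (e+1)-type is also independent of the evaluation.

Now take any large evaluation and any z∈W, of (e+1)-type τ. There are three cases.

*Case 1: z is named, or meets only one-element e-types.* Then z is the value of a code over A_e. For the second alternative, note that the all-false type is long and so is not a one-element type.

*Case 2: Case 1 fails and z is not a limit.* Choose an e-type σ met by z that has two listed codes w,w′. Choose a collection Σ of at most a+1 types met by z, including σ, so that every test not including z is disjoint from some type in Σ.

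Let F consist of the first listed code of each type in Σ∖{σ}. Consider the codes

F∪{w} and F∪{w′}.

In every large evaluation they are distinct and split σ. They are not limits, by the rank bound on listed codes. They are included in exactly those tests that included z. By (∗), both have type τ.

*Case 3: Case 1 fails and z has rank n_q for a positive mark n_q.* Then z meets a long e-type σ whose gap ends at n_q. It has two listed codes w,w′. Let u be the union of the e-types met by z. All these types make c_q true, so u is a code over A_e. Consider

u∖{w} and u∖{w′}.

In every large evaluation they are distinct, split σ, and meet exactly the types that z met. They have rank n_q, because σ has an element of rank n_q−1 and neither w nor w′ has that rank. By (∗), both have type τ.

To define the list for τ, use the least large evaluation. If some element of τ falls under Case 2 or 3, list the two resulting codes. Otherwise list min(2,|τ|) distinct elements, using codes over A_e.

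The listed codes remain distinct elements of τ in every large evaluation. Suppose fewer than two are listed. Then Cases 2 and 3 cannot occur for τ in any large evaluation, since they would give two elements in the least one. So in every large evaluation all elements of τ are codes over A_e. Their types and equalities are independent of the evaluation, so the list is exhaustive.

The bounds follow from the constructions and Lemma 5(b). To formalize the induction in EA, fix the least evaluation and one other. All quantifiers then range over elementarily bounded sets. ∎

### 4.4 The model and its set-existence axioms

Lemma 6 shows that emptiness of a code is independent of the sufficiently large evaluation. It also gives:

**(‡)** Every nonempty code has a small code as a member.

Define s≈t and s∈t to mean that the values are equal, or stand in the membership relation, in sufficiently large evaluations. These are emptiness statements about (s∖t)∪(t∖s) and {s}∖t. So they are well defined and elementary.

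Any finitely many codes can be evaluated together. Hence ≈ is a congruence for ∈. Let 𝒞 be the quotient structure. We verify the axioms in 𝒞, with small witnesses for all existential quantifiers.

**Extensionality, Empty Set, Pairing, Difference, Power Set.** Apply (‡) to s∖t. It shows that inclusion in 𝒞 agrees with inclusion of values, and that a failure of inclusion has a small witness. This gives Extensionality and shows that P(s) is the power set of s in 𝒞. The other sets are given by their evident codes.

**Foundation.** Let s be a nonempty code over A_e, in a frame of depth e+1. In a large evaluation, take a member of s of least rank. By Lemma 5(b), its (e+1)-type specifies its rank. A listed code of that type is therefore a member of s of least rank. It is small and ∈-minimal in s.

For the next three axioms, let s be a code over a frame A of depth e+1. By (∗) and (†) we have an exchange principle:

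**(E)** Suppose z and z′ are unnamed codes that meet the same e-types, and z′ results from z by adding or removing at most two codes. Then z∈s if and only if z′∈s.

Let q be one more than the largest label of s, or 1 if s has no labels. For a code x put

s_x = s∖P(c_q∖{x}).

This small code denotes {z∈s : x∈z}.

Suppose x and x′ have the same e-type. A set containing exactly one of them splits that type. By (E), interchanging x and x′ in such a set preserves membership in s. Thus the members of s_x and of s_{x′} in 𝒞 are in bijection.

**Union.** Let u be the union of those realized e-types whose first listed code w has s_w≠∅. Every member of a member of s lies in a test, so the all-false type is not used. Thus u is a code over A_e, and is small. By the bijection, x∈u if and only if s_x≠∅. So u=⋃s, and (‡) applied to s_x supplies the required witnesses.

**TCl.** We have just shown that u ↦ u∪⋃u takes codes over A to codes over A. Starting from s, it stabilizes within 2^a steps, because there are at most 2^a types. The result is a small transitive superset of s. By induction on the steps, it is included in every transitive superset of s. If a code y is not transitive, (‡) gives small witnesses x∈(⋃y)∖y and z∈y_x.

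**Choice.** Suppose ∅∉s. If two distinct members of s overlap, then some s_x has two members. By the bijection, so does s_w for some listed code w. This can be tested elementarily, and two applications of (‡) give small witnesses to the overlap.

Now suppose the members of s are pairwise disjoint. Let z∈s be unnamed and meet an e-type σ with at least two elements. Choose a code x∈z∩σ and a listed code w∈σ different from x.

The set z∖{w} splits σ, so it belongs to s by (E). It overlaps z, so it equals z. Hence z∪{w} overlaps z and differs from it, and so is not in s. By (E), it is named. Thus z=t∖{w} for a test t and a listed code w∈t.

For a fixed t, at most two sets of this form can be pairwise disjoint. Counting the named members too, we obtain at most 3a exceptional members of s, all with small codes. Every other member of s is a union of one-element e-types.

Choose a small element of each exceptional member, and one realized e-type inside each other member. Together these form a transversal. It is a code over A_e and at most 3a further singleton atoms, so it is small. Its point of intersection with a given member of s is supplied by (‡).

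### 4.5 Automorphisms

Each c_q is transitive and contains ∅. By (†), it is closed under pairs in 𝒞. It contains every code whose labels are all below q.

Let g be a piecewise linear order automorphism of the positive rationals. Write gs for the result of applying g to the labels of s. The value of s in (L,N) equals the value of gs in (gL,N). So g induces an automorphism of 𝒞.

**Lemma 7.** Suppose x∈c_q. Let p be the largest label of x below q, or 0 if there is none. If g fixes all positive rationals at most p, then gx≈x.

*Proof.* Let d be the depth of x, and use an evaluation large for all codes involved. Call a set *low* if its rank is below n_p+N.

By Lemma 5(b), a subcode of x or gx is low exactly when it belongs to P^{d+1}(c_p). This last code is fixed by g. So a subcode t of x is low if and only if gt is low.

We show by induction that t and gt have the same low members. Boolean combinations preserve this property, so consider atoms.

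- If r≤p, then c_r is fixed. If r>p, both c_r and c_{g(r)} contain all low sets.
- For P(t), use the induction hypothesis and the fact that members of low sets are low.
- For {t}, either neither t nor gt is low, or both are. In the latter case they are equal by the induction hypothesis.

Finally, apply Lemma 5(b) to a frame with only the labels of x. Since x∈c_q, its rank is at most n_p+d. So x and gx are low and have the same members. ∎

Given x∈c_q and any code y, let p be as in Lemma 7. Let b be the largest label of y, or 0 if there is none. Define

g(r)=r for r≤p, and g(r)=p+(q−p)(r−p)/(b+1) for r>p.

Then gx≈x. All labels of gy are below q, so gy∈c_q. For any z, the codes gz and g⁻¹z are small in c_q, x, y and z.

### 4.6 Completion of the proof

Let A₂ consist of B, Difference, Power Set, Foundation, TCl and Choice, together with the following axioms for new function symbols C and G:

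- v∈C(v), and C(v) is transitive, contains ∅, and is closed under pairs;
- if x∈C(v), then z ↦ G(v,x,y,z) is an ∈-automorphism of the universe that fixes x and sends y into C(v).

This is a finite theory. In 𝒞, let C(v)=c_q, where q is one more than the largest label of v, or 1 if v has no labels. Define G by §4.5, taking the identity when x∉C(v).

To make all functions respect equality, represent each ≈-class by its code of least norm, breaking ties by Gödel number. This choice is elementary and does not increase norms.

We have shown in EA that 𝒞 satisfies the Skolem form of A₂, with elementary functions that increase norms at most polynomially. A closed term of depth m therefore has a value of norm at most 2^{k^{m+1}}, for a fixed k. Hence EA can evaluate any finite set of closed terms, and proves HCon(A₂). By Lemma 1, Q interprets A₂.

It remains to derive Reflection, Infinity and Collection in A₂. Let c=C(v), and suppose φ(x̄,y) holds, where φ is an ∈-formula and x̄∈c. The tuple ⟨x̄⟩ belongs to c. An automorphism fixing it fixes every xᵢ, and some such automorphism moves y into c. So c contains a witness for φ(x̄,·).

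By the Tarski–Vaught argument, c reflects each ∈-formula. Being transitive, it is therefore inductive. For Collection over a set s, choose c containing s and the parameters. Then s⊆c, so c contains a witness for each x∈s. This proves Theorem B. ∎

## 5. Proof of Theorem C

We use the following result, proved through the cardinal arithmetic of finite sets in [2, §4]:

> B + Δ₀-Separation + Power Set interprets EA.

We also need a lower bound of a familiar kind. We give the proof because neither Foundation nor Cartesian products are assumed.

**Lemma 8.** Both B + Σ₁-Separation and B + Σ₁-∈-induction interpret IΣ₁, and hence EA.

*Proof.* Write n′=n∪{n}. We first find a definable class N of transitive sets n with n∉n that contains ∅, is closed under successor, is Δ₀ in a parameter, and satisfies successor induction for Σ₁ formulas.

With Σ₁-∈-induction, no set belongs to itself. Let N consist of those n such that every element of n′ is transitive and is either empty or a successor. This class is closed under successors and predecessors. Applying ∈-induction to N(n)→φ(n) gives successor induction.

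With Σ₁-Separation, let O(n) be the Δ₀ condition

n is transitive, n∉n, ∅∈n′, and m′∈n′ for all m∈n.

It holds of ∅ and is preserved by successor. Let N consist of the n that satisfy O and belong to every inductive set. If there is no inductive set, N is defined by O. Otherwise N is a set, by Π₁-Separation, which follows by taking complements. In either case N is Δ₀ in a parameter.

Suppose a Σ₁ formula φ holds at ∅ and is preserved by successor on N, but fails at n∈N. Then {m∈n : N(m)∧φ(m)} is an inductive set. It must contain n, contradicting n∉n. So successor induction holds.

The rest of the proof is common to both theories. Induction shows that N is transitive and discretely ordered by ∈, with zero ∅ and successor n′. For n∈N and δ bounded, adjoining one witness at a time proves

∀i∈n ∃w δ(i,w) → ∃b ∀i∈n ∃w∈b δ(i,w)

by Σ₁-induction. So Σ₁ formulas are closed under bounded number quantifiers.

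Define addition, and then multiplication, by the existence of a finite function obeying the recursion equations. These definitions are Σ₁. Existence follows by Σ₁-induction, adjoining one ordered pair at each step. Uniqueness follows by Δ₀-induction. Arithmetical Σ₁ formulas now translate into set-theoretic Σ₁ formulas, so N satisfies IΣ₁. ∎

*Proof of Theorem C.* Subtheories of T_sep and T_pow are interpretable in Q by Theorems A and B. Since Q does not interpret EA, it suffices to show that a selection T that does not interpret EA is such a subtheory.

By Lemma 8, T includes none of the listed ∈-induction schemes. If it includes neither Replacement nor any Separation scheme, it is a subtheory of T_pow.

Otherwise T proves Δ₀-Separation, since Replacement implies full Separation over B. By the quoted result, T does not include Power Set. By Lemma 8, it does not prove Σ₁-Separation. This excludes Replacement, and Σₙ- and Πₙ-Separation for all n≥1.

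It also excludes Π₁-Collection. Indeed, for bounded δ, apply that scheme to

∀x∈a ∃y (δ(x,y) ∨ ∀z ¬δ(x,z)).

If b collects the witnesses, then {x∈a : ∃y δ(x,y)} equals {x∈a : ∃y∈b δ(x,y)}, which exists by Δ₀-Separation. So Σ₁-Separation would follow.

The only schemes left are Δ₀-Separation, Δ₀-Collection and Σ₁-Collection. Hence T is a subtheory of T_sep. ∎

The two maximal theories are incomparable, since their union contains both Δ₀-Separation and Power Set and so interprets EA.
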